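# A short proof of entropic cone rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhenhao Li proved that two-sided entropic Ricci bounds at the vertex of a cone force the fiber to be unweighted, of sectional curvature 1, and with convex boundary, and that the converse holds. We give a short proof of the full theorem. It rests on an exact formula for the entropic curvature between two points. As one point tends to the vertex, this formula has at most a simple pole, and the vanishing of the residue determines the dimension parameter, the weight and the sectional curvature. The boundary is handled by a one-variable maximum principle. No RCD theory is used. Li's theorem on conic singularities follows from the same formula.

## 1. The theorem and what is new

Manifolds are smooth and connected. Geodesics are minimizing and, unless stated otherwise, have constant speed on $[0,1]$.

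On a metric measure space $(X,d,\mathfrak m)$, put $\operatorname{Ent}(\mu)=\int\rho\log\rho\,d\mathfrak m$ if $\mu=\rho\mathfrak m$, and $+\infty$ otherwise. For a $W_2$-geodesic $(\mu^a)$, let
$$D^\pm(\mu)=\partial_a^\pm\operatorname{Ent}(\mu^a)\big|_{a=1-}-\partial_a^\mp\operatorname{Ent}(\mu^a)\big|_{a=0+}.$$
Here $\partial^+$ and $\partial^-$ are upper and lower derivatives, and $\infty-\infty=-\infty$. Following [S, ELS, Li], define
$$\eta^\pm(x,y)=\lim_{\varepsilon\downarrow0}\ \inf\frac{D^\pm(\mu)}{W_2^2(\mu^0,\mu^1)}.$$
The infimum is over non-constant $W_2$-geodesics whose endpoints have finite entropy and are supported in $B_\varepsilon(x)$ and $B_\varepsilon(y)$, respectively. By construction, $\eta^\pm$ are lower semicontinuous and $\eta^-\le\eta^+$. Set
$$\eta_*(p)=\liminf_{x,y\to p}\eta^-(x,y),\qquad \eta^*(p)=\limsup_{x,y\to p}\eta^+(x,y).$$

Let $(F,h,e^{-f}\mathrm{vol}_h)$ be a compact weighted Riemannian manifold of dimension $n\ge2$, possibly with smooth boundary. Write $F^\circ$ for its interior, and $\mathrm{II}(v,w)=-h(\nabla_v\nu,w)$, where $\nu$ is the inward unit normal.

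Fix $K\in\mathbb R$ and $N\ge n$. Let $\operatorname{sn}$ solve $\operatorname{sn}''=-K\operatorname{sn}$ with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$, and put $\operatorname{cs}=\operatorname{sn}'$. Let $I=[0,\pi/\sqrt K]$ if $K>0$, and $I=[0,\infty)$ otherwise. The *$(K,N)$-cone* $\Sigma$ is $I\times F$, with the fiber over each endpoint of $I$ collapsed to a vertex. Its measure is $\operatorname{sn}^N(r)e^{-f}\,dr\,d\mathrm{vol}_h$. The distance from $(r,\xi)$ to $(s,\zeta)$ is the third side of the triangle in the model plane of curvature $K$ with sides $r,s$ and included angle $\min\{d_F(\xi,\zeta),\pi\}$.

**Theorem 1** ([Li, Theorem 1.1]). *Let $o$ be a vertex of $\Sigma$. The following are equivalent.*

1. *$\eta_*\equiv\eta^*\equiv nK$ on $\Sigma$.*
2. *$\eta_*(o)>-\infty$ and $\eta^*(o)<+\infty$.*
3. *$N=n$, $f$ is constant, $\mathrm{Sec}_h\equiv1$, and $\mathrm{II}\ge0$ on $\partial F$.*

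### Previous work

Sturm [S] introduced $\eta$ and bounded it above and below on smooth manifolds; see also [ELS]. Lower Ricci bounds for cones are due to Bacher–Sturm [BS] and Ketterer [K]. Erbar–Sturm [ES] proved cone rigidity for a stronger upper Ricci bound, defined by the heat flow. Han [H] showed that the curvature-dimension condition forces a boundary to be convex. Li's proof of Theorem 1 is the only one I know.

### What is new

The contribution is the proof. It has three ingredients: an exact formula for $\eta$ (Proposition 2), its residue at the vertex (Lemma 3), and a barrier argument at the boundary (Lemma 5(a)). They replace the steps of [Li] as follows.

| Step | In [Li] | Here |
|---|---|---|
| $N=n$, $f$ constant | Consistency of $\eta$ with the Bakry–Émery tensor, and that tensor for warped products | The residue vanishes |
| $\mathrm{Sec}_h\equiv1$ | A uniform Riccati coercivity estimate and dilations; for $K\ne0$, also the theorem on conic singularities | The same residue, for all $K$ at once |
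| $\mathrm{II}\ge0$ | An explicit optimal map built from two singular solutions of the eikonal equation (§3 and Appendix A) | Comparison with a parabola; no map is constructed |
| $\eta_*\ge nK$ | The RCD property of $F$ and Ketterer's cone theorems | Smooth displacement convexity |
| $\eta^*\le nK$ | A separate transport construction with Jacobi estimates | Substitution in the formula |

Several ideas are borrowed. The expression in Proposition 2 is the analogue, for the cost $d^2/2$, of Veysseire's formula for the coarse Ricci curvature of a diffusion [Ve, §2.1]. I have not found it stated for $\eta$. Potentials with prescribed Hessian are used in [S, ELS, Li]. The function $\cos d_F$ appears, in integrated form, in [ES]. The reduction to the smooth part of the cone follows [BS]. That a non-convex boundary collects mass is also the mechanism in [Li], and our barrier is the one-variable case of Caffarelli's non-degeneracy argument for the obstacle problem [C].

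## 2. Standard tools

Besides textbook Riemannian geometry, we use only the following.

**Cones** ([BBI, §3.6], [BH, Ch. I.5]). The space $\Sigma$ is proper and geodesic. Away from the vertices it is the warped product $dr^2+\operatorname{sn}^2(r)h$, which has constant curvature $K$ if $\mathrm{Sec}_h\equiv1$. Unfolding into the model plane gives:

> **(G)** If $(r,\xi)$ and $(s,\zeta)$ are not vertices and $d_F(\xi,\zeta)<\pi$, every geodesic between them avoids the vertices and projects onto a shortest path from $\xi$ to $\zeta$.

**Plans** ([Vi, Ch. 7]). In a proper geodesic space, any two compactly supported probability measures are joined by a $W_2$-geodesic. Every such $W_2$-geodesic has a *plan* $\Pi$. This is a probability measure on geodesics under which $\gamma(a)$ has law $\mu^a$ and $(\gamma(0),\gamma(1))$ is an optimal coupling.

**The Jacobian formula** ([M], [CMS]; see [Vi, Chs. 10, 11, 14]). Let $(M,g,e^{-V}\mathrm{vol})$ be complete and without boundary. Write
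$$c=d^2/2,\qquad L=\Delta-\langle\nabla V,\nabla\cdot\rangle,\qquad \mathrm{Ric}_V=\mathrm{Ric}+\nabla^2V.$$
Let $\mu^0,\mu^1$ have compact support and finite entropy. Their optimal coupling $\sigma$ and their $W_2$-geodesic are unique. Near the supports there are locally semiconcave *potentials* $\varphi,\psi$ such that $\varphi(x)+\psi(y)\le c(x,y)$, with equality on $\operatorname{spt}\sigma$. They have second-order Taylor expansions almost everywhere, and their Hessians are understood in this sense.

With $T_a(x)=\exp_x(-a\nabla\varphi(x))$, one has $\mu^a=(T_a)_\#\mu^0$ and
$$\operatorname{Ent}(\mu^a)=\operatorname{Ent}(\mu^0)+\int j_x(a)\,d\mu^0(x),\qquad j_x(a)=V(T_ax)-V(x)-\log\det d_xT_a .$$
For $\mu^0$-almost every $x$, the function $j_x$ is smooth on $[0,1]$, and
$$j_x(0)=0,\qquad j_x'(0)=L\varphi(x),\qquad j_x''\ge\mathrm{Ric}_V(\partial_aT_ax,\partial_aT_ax).$$

We need two consequences. First, $j_x''\ge-2A$ for a constant $A$, so $j_x(a)/a+Aa$ decreases to $L\varphi(x)$ as $a\downarrow0$. By monotone convergence, the entropy has derivative $\int L\varphi\,d\mu^0\in[-\infty,\infty)$ at $0$. Applying this also to the reversed geodesic gives
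$$D^\pm(\mu)=-\int\big(L\varphi(x)+L\psi(y)\big)\,d\sigma(x,y).\tag{2.1}$$
Second, if $\mathrm{Ric}_V\ge k$ along the transport geodesics, then
$$\operatorname{Ent}(\mu^a)\le(1-a)\operatorname{Ent}(\mu^0)+a\operatorname{Ent}(\mu^1)-\tfrac k2a(1-a)W_2^2(\mu^0,\mu^1).\tag{2.2}$$

**Localization.** Let $X$ be a proper geodesic metric measure space. Let $\Omega\subset X$ be a connected open set on which $X$ is locally isometric to a weighted Riemannian manifold without boundary, with $\mathfrak m=e^{-V}\mathrm{vol}_g$. Then (2.1) and (2.2) hold for every plan whose geodesics lie in a compact set $Q\subset\Omega$.

Indeed, choose a smooth proper function $\chi$ on $\Omega$ that vanishes near $Q$. The metric $\tilde g=g+d\chi^2$ on $\Omega$ is complete and equals $g$ near $Q$. Its distance is at least $d$, with equality between the endpoints of any geodesic of $X$ lying in $Q$. So the plan is also optimal for $\tilde g$, and the formulas apply on $(\Omega,\tilde g,\mathfrak m)$.

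## 3. An exact formula for $\eta$

Let $X$ and $\Omega$ be as above. Call a pair $x\ne y$ *regular* if every geodesic from $x$ to $y$ lies in $\Omega$ and $c$ is smooth near $(x,y)$.

The first condition implies, by Arzelà–Ascoli, that all geodesics between nearby pairs lie in one compact subset of $\Omega$. So regular pairs form an open set, and localization applies near each of them. As on a complete manifold, smoothness of $c$ is then equivalent to the geodesic being unique with non-conjugate endpoints. In that case $\nabla_xc=-\exp_x^{-1}y$, and the mixed Hessian
$$C=\nabla_y\nabla_xc:T_y\Omega\to T_x\Omega$$
is invertible. Let $\|C\|_1$ be the sum of its singular values.

**Proposition 2.** *At every regular pair,*
$$d^2(x,y)\,\eta^\pm(x,y)=E(x,y):=2\|C\|_1-L_xc-L_yc .$$

*Proof.* Given functions $\varphi,\psi$, put $H(x',y')=c(x',y')-\varphi(x')-\psi(y')$. Its mixed Hessian is that of $c$. At a critical point of $H$,
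$$-L\varphi-L\psi=E+\big(\Delta_xH+\Delta_yH-2\|C\|_1\big).\tag{3.1}$$

*Lower bound.* Take any admissible $W_2$-geodesic between small balls about $x$ and $y$, with potentials $\varphi,\psi$. Then $H$ has a local minimum at each point of $\operatorname{spt}\sigma$. So $\nabla H=0$ and $\nabla^2H\ge0$ hold $\sigma$-almost everywhere.

At such a point, choose orthonormal bases $(v_i)$ and $(w_i)$ for which $\langle Cw_i,v_i\rangle$ are the singular values of $C$. Evaluating $\nabla^2H$ on the vectors $(v_i,-w_i)$ and summing shows that the bracket in (3.1) is nonnegative. By (2.1), $D^\pm(\mu)\ge\int E\,d\sigma$. Since $E$ is continuous, $d^2\eta^-\ge E$ at $(x,y)$.

*Upper bound.* At $(x,y)$, put $P=(CC^*)^{1/2}$. This is positive definite and has trace $\|C\|_1$. Choose a smooth function $\varphi$ near $x$ with
$$\nabla\varphi(x)=\nabla_xc(x,y),\qquad\nabla^2\varphi(x)=\nabla_x^2c(x,y)-P.$$
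For $y'$ near $y$, the function $c(\cdot,y')-\varphi$ is strictly convex on a fixed small ball about $x$. By the implicit function theorem it has a critical point $G(y')$ there, with $G$ smooth, $G(y)=x$ and $d_yG=-P^{-1}C$. In particular, $G$ is a local diffeomorphism. Let $\psi(y')$ be the critical value, which is the minimum over the ball.

Then $H\ge0$ near $(x,y)$, and $H=0$ on the graph of $G$. Differentiating $\nabla_yH(G(y'),y')=0$ gives $\nabla_y^2H=C^*P^{-1}C$ at $(x,y)$. Also $\nabla_x^2H=P$ there. Both have trace $\|C\|_1$, so the bracket in (3.1) vanishes at $(x,y)$.

Let $\mu^1$ be the normalized restriction of $\mathfrak m$ to $B_\delta(y)$, and let $\mu^0=G_\#\mu^1$. Both have bounded densities. The coupling given by $G$ is optimal, because $H\ge0$ vanishes on it. The optimal coupling determines the gradients of the potentials, so (2.1) holds with our $\varphi,\psi$. As $\delta\to0$, we get $D^\pm(\mu)\to E(x,y)$ and $W_2(\mu^0,\mu^1)\to d(x,y)$. Hence $d^2\eta^+\le E$ at $(x,y)$. ∎

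## 4. The residue at the vertex

In $\Sigma$, take $\Omega=I^\circ\times F^\circ$. With $L_F=\Delta_h-\langle\nabla f,\nabla\cdot\rangle$, the weighted Laplacian is
$$L=\partial_r^2+N\frac{\operatorname{cs}r}{\operatorname{sn}r}\,\partial_r+\frac1{\operatorname{sn}^2r}L_F .$$

**Lemma 3.** *Fix $\zeta\in F^\circ$ and put $\theta=d_F(\cdot,\zeta)$. Fix $\xi$ near $\zeta$ and a small $s>0$. For $0<r<s$, the pair $x=(r,\xi)$, $y=(s,\zeta)$ is regular, and*
$$\lim_{r\to0}\ rs\,\eta^\pm(x,y)=\big((L_F+N)\cos\theta\big)(\xi).$$

*Proof.* The function $\cos d_F$ is smooth near $(\zeta,\zeta)$, and shortest paths between points near $\zeta$ lie in $F^\circ$. By the law of cosines, $c$ is a smooth function of $(r,s,\cos\theta)$ for $0\le r<s$, including $r=0$. Together with (G), this shows that the pair is regular.

At $r=0$ we have $d=s$ and $\partial_rd=-\cos\theta$. So
$$c=\tfrac12s^2-rs\cos\theta+r^2b(r,\xi,s,\zeta),$$
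with $b$ smooth up to $r=0$. As $r\to0$, the term $L_yc$ stays bounded. So does $C$: unit vectors tangent to the fiber at $x$ carry a factor $1/\operatorname{sn}r$, while every $\xi$-derivative of $c$ carries a factor $r$. Finally,
$$L_xc=-\frac sr\,\big(N\cos\theta+L_F\cos\theta\big)+O(1).$$
Since $d(x,y)\to s$, Proposition 2 gives the claim. ∎

The next lemma is the familiar equality case of Laplacian comparison.

**Lemma 4.** *Suppose that $(L_F+N)\cos d_F(\cdot,\zeta)=0$ near $\zeta$, for every $\zeta\in F^\circ$. Then $N=n$, $f$ is constant, and $\mathrm{Sec}_h\equiv1$.*

*Proof.* Let $\gamma(t)=\exp_\zeta(tv)$ with $|v|=1$. On $\dot\gamma^\perp$, put $S=\nabla^2\theta$ and $R=\mathrm{Rm}(\cdot,\dot\gamma)\dot\gamma$. Recall that
$$S'+S^2+R=0,\qquad \operatorname{tr}S=\frac{n-1}t-\frac t3\,\mathrm{Ric}_h(v,v)+O(t^2).$$
Since $L_F\cos\theta=-\cos\theta-\sin\theta\,L_F\theta$, the hypothesis says that
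$$\operatorname{tr}S-df(\dot\gamma)=(N-1)\cot t=(N-1)\Big(\frac1t-\frac t3\Big)+O(t^3).$$
The coefficients of $t^{-1}$ give $N=n$. The constant terms give $df(v)=0$ for all $\zeta$ and $v$, so $f$ is constant. The coefficients of $t$ then give $\mathrm{Ric}_h=(n-1)h$.

Tracing the Riccati equation now yields
$$|S|^2=-(\operatorname{tr}S)'-(n-1)=(n-1)\cot^2t=\frac{(\operatorname{tr}S)^2}{n-1}.$$
This is equality in Cauchy–Schwarz, so $S=\cot t\cdot\mathrm{Id}$. Hence $R=-S'-S^2=\mathrm{Id}$. Letting $t\to0$ gives $\mathrm{Sec}_h\equiv1$ on $F^\circ$, and by continuity on $F$. ∎

## 5. The boundary

In this section $X$ is $F$ or $\Sigma$. The boundary of $\Sigma$ means $I^\circ\times\partial F$.

**Lemma 5.**

(a) *If $\mathrm{II}(v,v)<0$ for some $v$ at a boundary point $p$ of $X$, then $\eta^\pm(p,y)=-\infty$ for some points $y\ne p$ arbitrarily close to $p$.*

(b) *If $\mathrm{II}\ge0$ on $\partial F$, every geodesic of $F$ with endpoints in $F^\circ$ lies in $F^\circ$.*

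Part (b) and the $C^1$ regularity of geodesics [AA] are classical. We include the short proofs.

*Proof.* Work in a half-ball chart centered at a boundary point. A geodesic $\gamma$ near that point, of small length $\ell$, is $C^1$ and satisfies
$$\dot\gamma(a)=\gamma(1)-\gamma(0)+O(\ell^{3/2}).\tag{5.1}$$
To see this, freeze the metric at $\gamma(a)$. Since straight segments stay in the half-ball, the resulting Euclidean distance agrees with $d$ on $B_\rho(\gamma(a))$ up to a factor $1+O(\rho)$. The parallelogram law gives
$$|\gamma(a+t)+\gamma(a-t)-2\gamma(a)|^2=O(\ell^3t^3).$$
So adjacent sides of the $k$-th dyadic polygon inscribed in $\gamma$ have velocities differing by $O(\ell^{3/2}2^{-k/2})$. The velocity of each side is the average of the two that replace it at the next stage. The velocities therefore converge uniformly to a continuous function, and (5.1) follows.

Let $u$ be the distance to the boundary, which is smooth near it, and write $w=u\circ\gamma$. Where $w>0$, the curve solves the geodesic equation, so $w''=\nabla^2u(\dot\gamma,\dot\gamma)$. On the boundary, $\nabla^2u=-\mathrm{II}$ on tangent vectors and $\nabla^2u(\nu,\cdot)=0$.

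(a) Center the chart at $p$, and let $y$ be the boundary point $\delta v$. Put $\kappa=\delta^2|\mathrm{II}(v,v)|/4$, and let $0<\varepsilon\le\min\{\delta^2,\kappa/4\}$. By (5.1), every geodesic from $B_\varepsilon(p)$ to $B_\varepsilon(y)$ has velocity $\delta v+O(\delta^{3/2})$. So, for small $\delta$,
$$w''\ge2\kappa\quad\text{wherever }w>0.$$

Fix $a\in(0,\frac12]$. We claim that $w(0)\le\kappa a^2$ implies $w(a)=0$. Suppose that $w(a)>0$, and consider
$$q(t)=w(t)-\kappa(t-a)^2$$
on the component of $\{w>0\}$ containing $a$. There $q$ is convex. It is nonpositive at both ends of the component, because $q\le0$ at $t=0$, at $t=1$ (as $w(1)\le\kappa/4$), and wherever $w=0$. This contradicts $q(a)>0$.

Now take any $W_2$-geodesic between the normalized restrictions of $\mathfrak m$ to $B_{\varepsilon/2}(p)$ and $B_{\varepsilon/2}(y)$. By the claim,
$$\mu^a(\{u=0\})\ge\mu^0(\{u\le\kappa a^2\})>0 .$$
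The boundary is $\mathfrak m$-null, so $\operatorname{Ent}(\mu^a)=+\infty$ for $0<a\le\frac12$. By symmetry the same holds for $\frac12\le a<1$. The endpoint entropies are finite, so the derivative is $+\infty$ at $0$ and $-\infty$ at $1$. Thus $D^\pm(\mu)=-\infty$ for all small $\varepsilon$, and $\eta^\pm(p,y)=-\infty$.

(b) Now $\nabla^2u\le0$ on $\partial F$, so $\nabla^2u\le\mathrm{const}\cdot u\,h$ nearby. Suppose that $\gamma$ first meets $\partial F$ at $t_0\in(0,1)$. Since $w\ge0$ is $C^1$ near $t_0$, we have $w(t_0)=w'(t_0)=0$. Just before $t_0$ we have $w>0$ and $w''\le Aw$ for a constant $A>0$. Let $m>0$ be the maximum of $w$ on $[t_0-\tau,t_0]$. Integrating twice from $t_0$ gives $m\le A\tau^2m/2$, which is false for small $\tau$. ∎

## 6. Proof of Theorem 1

**(1) ⇒ (2)** is trivial.

**(2) ⇒ (3).** By symmetry we may assume that $o$ is the vertex $r=0$. By (2), $\eta^\pm(x,y)$ are bounded for distinct $x,y$ near $o$. So the limit in Lemma 3 is zero, and Lemma 4 shows that $N=n$, $f$ is constant, and $\mathrm{Sec}_h\equiv1$.

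For $v\in T_\xi\partial F$, the second fundamental form of the boundary of $\Sigma$ at $(r,\xi)$ takes the value $\operatorname{sn}(r)\,\mathrm{II}(v,v)$. Lemma 5(a), applied with $r$ small, therefore gives $\mathrm{II}\ge0$.

**(3) ⇒ (1).**

*Step 1. There is a dense open set $\Omega\subset\Sigma$ of full measure that is a manifold without boundary of constant curvature $K$, and contains every geodesic with endpoints in $\Omega$.*

If $d_F<\pi$ on $F^\circ\times F^\circ$, then $\Omega=I^\circ\times F^\circ$ works, by (G) and Lemma 5(b).

Otherwise Lemma 5(b) gives $\xi,\zeta\in F^\circ$ at distance exactly $\pi$. The initial directions of geodesics from $\xi$ to $\zeta$ form a nonempty closed subset of the unit sphere of $T_\xi F$. This subset is also open: these geodesics lie in $F^\circ$, and in curvature 1 the map $v\mapsto\exp_\xi(\pi v)$ has zero differential along the unit sphere. Since $n\ge2$, every direction occurs. Polar coordinates at $\xi$ then identify $F$ with the round sphere $\mathbb S^n$. So $\Sigma$ is the smooth model space of curvature $K$, and $\Omega=\Sigma$ works.

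In both cases the weight is constant and $\mathrm{Ric}=nK$ on $\Omega$.

*Step 2. $\eta_*\ge nK$.*

Let $(\mu^a)$ be a $W_2$-geodesic whose endpoints have bounded support and finite entropy, and let $\Pi$ be a plan for it. By Step 1, $\Pi$-almost every geodesic lies in $\Omega$. Exhaust $\Omega$ by compact sets $Q_i$, and let $\Pi_i$ be the normalized restriction of $\Pi$ to the geodesics lying in $Q_i$. Each $\Pi_i$ is optimal and has endpoints of finite entropy, so it satisfies (2.2) with $k=nK$.

Before normalization, the time-$a$ marginals of the $\Pi_i$ increase to $\mu^a$, within a fixed set of finite measure. Their entropies therefore converge to $\operatorname{Ent}(\mu^a)$: use monotone convergence for $(\rho\log\rho)_+$ and bounded convergence for $(\rho\log\rho)_-$. The transport costs converge too. So $(\mu^a)$ satisfies (2.2), and difference quotients at $0$ and $1$ give $D^-(\mu)\ge nK\,W_2^2(\mu^0,\mu^1)$.

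*Step 3. $\eta^*\le nK$.*

Regular pairs are dense in $\Sigma\times\Sigma$. Indeed, if $\gamma$ joins two distinct points of $\Omega$, then $(\gamma(0),\gamma(a))$ is regular for $0<a<1$.

Consider a regular pair at distance $\ell$. In constant curvature $K$, each of $\nabla_x^2c$ and $\nabla_y^2c$ has eigenvalues $1$ (once) and $\ell\operatorname{cs}\ell/\operatorname{sn}\ell$ ($n$ times). The singular values of $C$ are $1$ (once) and $\ell/\operatorname{sn}\ell$ ($n$ times). Proposition 2 gives
$$\eta^+(x,y)=\frac{2n(1-\operatorname{cs}\ell)}{\ell\operatorname{sn}\ell}=nK+O(\ell^2).$$
By lower semicontinuity, $\eta^+(x,y)\le nK+O(d^2(x,y))$ for all sufficiently close $x,y\in\Sigma$, including vertices and boundary points. Hence $nK\le\eta_*\le\eta^*\le nK$ everywhere. ∎

## 7. Conic singularities

The proof of Theorem 1 is complete. The same formula also gives Li's second rigidity theorem.

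Let $(M,d)$ be a complete metric space such that $M\setminus\{o\}$ is a Riemannian manifold of dimension $n+1\ge3$, with its Riemannian distance and volume. Suppose that a punctured neighborhood of $o$ is $(0,l)\times F$, with $F$ closed, $o$ at $r=0$, and $g=dr^2+r^2h_r$. Suppose also that, for some cone metric $g_0=dr^2+r^2h_0$,
$$\big|(\nabla^{g_0})^j(g-g_0)\big|_{g_0}=o(r^{-j})\quad\text{uniformly as }r\to0,\qquad j=0,1,2.\tag{7.1}$$
This includes the setting of [Li], where the right side is $o(r^{\alpha-j})$ for some $\alpha>0$.

**Theorem 6** ([Li, Theorem 1.2]). *If $\eta_*(o)>-\infty$ and $\eta^*(o)<+\infty$, then $\mathrm{Sec}_{h_0}\equiv1$. In that case the following are equivalent:*

(a) *$o$ is a topological manifold point;*

(b) *$(F,h_0)$ is the unit round sphere;*

(c) *$\lim_{r\to0}\mathrm{vol}(B_r(o))/(\omega_{n+1}r^{n+1})=1$, where $\omega_{n+1}$ is the volume of the Euclidean unit ball.*

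*Proof.* Put $\iota_\lambda(r,\xi)=(\lambda r,\xi)$ and $g_\lambda=\lambda^{-2}\iota_\lambda^*g$. By (7.1), as $\lambda\to0$ we have $g_\lambda\to g_0$ in $C^2_{\rm loc}$, and $|g_\lambda-g_0|_{g_0}\to0$ uniformly on each set $\{r\le R\}$. So the distances converge uniformly on bounded sets, and the exponential maps converge locally in $C^1$.

Fix a regular pair $(x,y)$ of the cone $g_0$. As $(\lambda,x',y')\to(0,x,y)$, all $g_\lambda$-geodesics from $x'$ to $y'$ converge to the unique $g_0$-geodesic from $x$ to $y$. In particular they avoid $o$, and their initial velocities converge. By the inverse function theorem, $(x,y)$ is regular for $g_\lambda$ when $\lambda$ is small, and $\nabla_xc_\lambda=-(\exp^\lambda_x)^{-1}y$ converges in $C^1$ near $(x,y)$. The same holds for $\nabla_yc_\lambda$. Hence $E_{g_\lambda}(x,y)\to E_{g_0}(x,y)$.

The quantity $E$ is unchanged when the metric is multiplied by a constant. So Proposition 2 and the hypothesis give
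$$E_{g_\lambda}(x,y)=d^2(\iota_\lambda x,\iota_\lambda y)\,\eta^\pm(\iota_\lambda x,\iota_\lambda y)=O(\lambda^2).$$
Thus $\eta^\pm$ vanishes at every regular pair of the cone $g_0$. Lemmas 3 and 4 give $\mathrm{Sec}_{h_0}\equiv1$.

The equivalences are standard, and we argue as in [Li]. By the Killing–Hopf theorem, $F=\mathbb S^n/\Gamma$. The limit in (c) equals $\mathrm{vol}(F,h_0)/\mathrm{vol}(\mathbb S^n)=1/|\Gamma|$, so (b) ⇔ (c). The cone over a sphere is a topological manifold, so (b) ⇒ (a).

If (a) holds, choose a small neighborhood $W$ of $o$ homeomorphic to a ball. Then $W\setminus\{o\}$ is simply connected. For small $r$, the identity of $F$ factors as $F\cong\{r\}\times F\subset W\setminus\{o\}\to F$. So $F$ is simply connected, $\Gamma$ is trivial, and (b) holds. ∎
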